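\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\setlist{nosep,topsep=1ex}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\BWT}{BWT}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\Match}{Match}

\title{Packed Pattern Counting in Entropy-Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The basic task of a text index is to count the occurrences of a pattern $P[0\dd m)$ in a text $T[0\dd n)$ over an alphabet $[0\dd\sigma)$. A packed pattern can be read in $O(1+m/\log_\sigma n)$ time. The \emph{FM-index} of Ferragina and Manzini [FOCS 2000] fits in $nH_k+o(n\log\sigma)$ bits, but it takes one step per character. The \emph{Compressed Suffix Array} of Grossi and Vitter [STOC 2000] uses $O(n\log\sigma)$ bits and counts in $O(m/\log_\sigma n+\log^\epsilon n)$ time. Recent work removed the $\log^\epsilon n$ term from inverse suffix array queries, but not from pattern search. This leaves the question: \emph{can a small index count with overhead $\log^{o(1)}n$?}

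We show that it can if bounded error is allowed. First, $o(n\log\sigma)$ additional bits let the FM-index count in time $O(m/\log_\sigma n)+(\log\log n)^{O(1)}$, so the total space remains $nH_k+o(n\log\sigma)$ bits. This index is deterministic. Only the query algorithm tosses coins, so its error can be reduced by repetition, and its guarantee holds for adaptively chosen patterns. Second, we give a randomly constructed index of $O(n\log\sigma)$ bits that counts in time $O(m/\log_\sigma n+\log\log\log_\sigma n)$. It is always correct on patterns that occur, and it errs on any other fixed pattern with probability at most $\log^{-c}n$, for any constant $c$. For constant alphabets, this overhead is asymptotically smaller than the known lower bound for a single suffix array access in the same space.
\end{abstract}

\section{Introduction and Related Work}

Let $T[0\dd n)$ be a text over $[0\dd\sigma)$, where $2<\sigma\le n$, that ends with a unique smallest character $\$$. The suffix array $\SA$ lists the starting positions of its suffixes in sorted order, and $\ISA$ is the inverse permutation. We call the indices of $\SA$ \emph{ranks}.

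A \emph{pattern} $P[0\dd m)$ is a string without $\$$, given in packed form. The ranks of the suffixes that start with $P$ form its \emph{suffix range} $[sp(P)\dd ep(P))$, whose size is the number $\occ(P)$ of occurrences. A \emph{counting query} returns this range, or reports that $P$ does not occur. Reading $P$ takes $\Theta(1+m/\log_\sigma n)$ time, and we call any further time the \emph{overhead}. Throughout, $\epsilon>0$ is an arbitrarily small constant, and $\log x$ means $\max\{1,\log_2x\}$.

\subsection{Space Regimes and Known Bounds}

\paragraph{Compact Space.}
With $O(n\log\sigma)$ bits, the Compressed Suffix Array (CSA) of Grossi and Vitter~\cite{GV05} has overhead $O(\log^\epsilon n)$. Kempa and Kociumaka~\cite{KK23} obtained the same overhead with a faster construction. For constant alphabets, we know of no published compact index, deterministic or randomized, with overhead $\log^{o(1)}n$.

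\paragraph{Succinct and Entropy-Compressed Space.}
The FM-index~\cite{FM05} can be stored in $nH_k+o(n\log\sigma)$ bits, where $H_k$ is the $k$th-order empirical entropy of $T$~\cite{FMMN07,BCGNN14}. Its backward search takes $m$ steps, each of which can be made constant-time with $O(n)$ more bits~\cite{BN14}. Thankachan~\cite{Tha26a} recently achieved packed searching with leading space term $n\log\sigma$, at an overhead of at least $\log n$. Table~\ref{tab} lists these bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference}&\textbf{Space (in bits)}&\textbf{Overhead}&\textbf{Error}\\ \hline
\cite{FM05,BN14}&$nH_k+o(n\log\sigma)+O(n)$&$O(m)$&none\\
\cite{Tha26a}&$n\log\sigma+o(n\log\sigma)+O(n)$&$\log n\,(\log\log n)^{O(1)}$&none\\
\cite{GV05,KK23}&$O(n\log\sigma)$&$O(\log^\epsilon n)$&none\\ \hline
Corollary~\ref{cor:entropy}&$nH_k+o(n\log\sigma)$&$(\log\log n)^{O(1)}$&bounded, query coins\\
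Theorem~\ref{thm:compact}&$O(n\log\sigma)$&$O(\log\log\log_\sigma n)$&one-sided, stored coins\\ \hline
\end{tabular}
\caption{Space and time for counting queries.}\label{tab}
\end{table}

\subsection{From $\ISA$ Queries to Counting}

The CSA also answers $\SA$ and $\ISA$ queries in $O(\log_\sigma^\epsilon n)$ time. Thankachan~\cite{Tha26a} reduced the $\ISA$ time to doubly logarithmic, and Kempa and Kociumaka~\cite{KK26a} reduced it to constant. In contrast, deterministic $\SA$ queries on binary texts require $\Omega(\log\log n/\log\log\log n)$ time in $O(n)$ bits~\cite{KK26b}. Trade-offs with sublinear auxiliary space have also been found~\cite{Tha26b}. None of these results lowers the overhead of counting.

Our starting point is an observation of~\cite{Tha26a}: many LF steps can be taken at once, in very little space, if the skipped characters are supplied from outside. An $\ISA$ query reads those characters from the text. A counting query can read them from the pattern, but then \emph{they may be wrong}, and the hash functions that make the jump do not notice. One can detect this by storing the skipped characters at every scale, or by decoding an $\SA$ value and consulting the text. Both remedies lead back to the CSA trade-off. We ask whether both can be avoided.

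\subsection{Our Results}

We use the word RAM with $\Theta(\log n)$-bit words, including multiplication and division. We do not address construction time. Our main result accelerates any FM-index.

\begin{theorem}[\bf Packed Counting on the FM-Index]\label{thm:main}
Suppose an FM-index of $T$ supports access to the BWT, the LF-mapping, and backward steps in time $t\le\log n$. For every $1\le\rho\le\sqrt{\log n}$, there are a deterministic auxiliary structure of $O((n/\rho)\log\sigma)$ bits and a randomized query algorithm that answers every counting query correctly with probability at least $2/3$, in worst-case time
\[
O(m/\log_\sigma n)+(\rho\,t\log\log n)^{O(1)}.
\]
The text itself is not needed.
\end{theorem}

The probability is over the coins of the query alone. Hence the majority of $O(\log(1/\delta))$ runs is wrong with probability at most $\delta$, for any $\delta$ chosen at query time. This holds even if the pattern is chosen with full knowledge of the index.

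For $k=o(\log_\sigma n)$, the representation of~\cite{BCGNN14} has $t=O(\log\log\sigma)$ and takes $nH_k+o(n\log\sigma)$ bits. Setting $\rho=\log\log n$ gives the following.

\begin{corollary}\label{cor:entropy}
For $k=o(\log_\sigma n)$, there is a deterministic index of $nH_k+o(n\log\sigma)$ bits that answers counting queries with bounded error in time $O(m/\log_\sigma n)+(\log\log n)^{O(1)}$.
\end{corollary}

\paragraph{Triply Logarithmic Overhead.}
If the index may use compact space and store random bits, the overhead drops much further.

\begin{theorem}[\bf Counting in Compact Space]\label{thm:compact}
For every constant $c$, there is a randomized construction of an $O(n\log\sigma)$-bit index that answers counting queries in worst-case time
\[
O(m/\log_\sigma n+\log\log\log_\sigma n).
\]
For every outcome of the construction, the answer is correct for all patterns that occur in $T$. A fixed pattern that does not occur is reported as such with probability at least $1-\log^{-c}n$.
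\end{theorem}

\paragraph{Reporting Without Error.}
The one-sided error disappears when the occurrences themselves are requested.

\begin{corollary}
There is an $O(n\log\sigma)$-bit index that always reports exactly the occurrences of $P$. For each fixed $P$, its expected time is $O(m/\log_\sigma n+\log\log\log_\sigma n+\occ(P)\log_\sigma^\epsilon n)$.
\end{corollary}
\begin{proof}
Store the packed text, a CSA, and the index of Theorem~\ref{thm:compact} with $c=1$. If the index returns a nonempty range, decode one entry and compare $P$ with the text there. On a match, $P$ occurs, so the range is correct and we decode the rest. Otherwise $P$ does not occur. For an absent pattern, an entry is decoded with probability at most $1/\log n$.
\end{proof}

\paragraph{Techniques and Credits.}
Theorem~\ref{thm:main} uses the jumps of~\cite{Tha26a}, which build on~\cite{GV05,BN14}, as a \emph{predictor} of the next pattern character. A wrong string that often disagrees with the predictor is caught by random sampling. Few strings rarely disagree with it, so a short checksum rejects all of them. Checksums that separate a string from its near neighbors are familiar from document exchange~\cite{Orl91}. Here nearness is measured against the index's own predictions, which can be sampled without knowing a text position. We also use Karp--Rabin fingerprints~\cite{KR87} and expander codes~\cite{SS96}.

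Theorem~\ref{thm:compact} anchors patterns with synchronizing sets, as in~\cite{KK19,KK23}. It shows that all short substrings of $T$ can be recognized through few dictionary keys with short values. The keys can then be discarded, as in Bloomier filters~\cite{CKRT04} and weak prefix search~\cite{BBPV10}.

\paragraph{Roadmap.}
Section~\ref{sec:pre} collects standard tools. Section~\ref{sec:blocks} shows how to test whether a string precedes a given suffix. Section~\ref{sec:fm} reduces counting to this test and proves Theorem~\ref{thm:main}. Section~\ref{sec:compact} proves Theorem~\ref{thm:compact}, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

We assume that $n$ is sufficiently large. Each character takes $\ell=\lceil\log\sigma\rceil$ bits, and we also read a string as a bit string or as an integer.

\subsection{Dictionaries and Fingerprints}

The following structures are deterministic once built and answer queries in $O(1)$ worst-case time. Each stores $N$ keys of $O(\log n)$ bits. We omit additive $O(\log n)$ terms in the space.
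\begin{itemize}
\item \textbf{Hash Table}~\cite{FKS84}: exact lookup in $O(N)$ words.
\item \textbf{Indexable Dictionary}~\cite{RRR07}: for a subset of $[0\dd u)$, membership, rank of a member, and select, in $O(N\log(u/N))$ bits. A bit vector of length $u$ supports full rank and select in $O(u)$ bits.
\item \textbf{Minimal Perfect Hash Function (MPHF)}~\cite{HT01}: a bijection from the keys to $[0\dd N)$, in $O(N)$ bits.
\item \textbf{Monotone MPHF (MMPHF)}~\cite{BBPV09}: the order-preserving bijection, in $O(N\log\log n)$ bits.
\end{itemize}
The last two return arbitrary values on non-keys.

The \emph{fingerprint} of a string is its value modulo a prime $\pi=n^{O(1)}$. In $O(1+m/\log_\sigma n)$ time we can compute the fingerprints of the prefixes of $P$ that end at word boundaries. After this \emph{preprocessing}, the fingerprint of any $b$-bit substring of $P$ takes $O(1)$ time, given $2^b\bmod\pi$.

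\subsection{The LF-Mapping and Backward Search}

Let $\BWT[i]=T[(\SA[i]-1)\bmod n]$ and $\LF[i]=\ISA[(\SA[i]-1)\bmod n]$. A string $Z$ \emph{precedes} rank $i$ if $Z$ is a suffix of $T[0\dd\SA[i])$. If $i$ also lies in the range of $Y$, we say that $i$ \emph{extends} to $ZY$. Prepending the same string to two suffixes preserves their order, which gives the following.

\begin{observation}\label{obs:lf}
The map $\LF^{|Z|}$ is an increasing bijection from the ranks in the range of $Y$ that extend to $ZY$ onto the range of $ZY$.
\end{observation}

A \emph{backward step} takes a character $c$ and an interval of ranks. It returns the image under $\LF$ of the ranks in the interval that $c$ precedes. In particular, it maps the range of $Y$ to the range of $cY$.

\section{Building-Block Data Structures}\label{sec:blocks}

We work in the setting of Theorem~\ref{thm:main} and round $\rho$ down to a power of two. Let $\lambda=\rho\,t\log\log n$. Let $D$ be the largest power of two not exceeding $\log_\sigma n$, and let $B=\rho D$. Let $g$ be the smaller of $D$ and the least power of two that is at least $\rho\log\log n$. Then
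\[
(n/g)\log\log n+(n/B)\log n=O((n/\rho)\log\sigma).
\]
Each lemma in this section uses $O((n/\rho)\log\sigma)$ bits in addition to the FM-index.

Let $\mathcal H=\{g,2g,4g,\dots,D\}$. A \emph{block} is a fragment $T[p-h\dd p)$ with $h\in\mathcal H$, $h\mid p$, and $0<p<n$. Its \emph{name} is the pair $(h,\ISA[p])$.

\subsection{Jumping Over Supplied Characters}

The first lemma is the mechanism of~\cite[Corollary~4.4]{Tha26a}, with the characters supplied by the caller.

\begin{lemma}\label{lem:jump}
There is a deterministic procedure $\Jump(i,Z)$ that, for every rank $i$ and every string $Z$ with $|Z|\le D$, returns a rank in $\lambda^{O(1)}$ time. If $Z$ precedes $i$, this rank is $\LF^{|Z|}[i]$.
\end{lemma}
\begin{proof}
Fix $h\in\mathcal H$ and consider all blocks $T[p-h\dd p)$. Store the ranks $\ISA[p]$ in an indexable dictionary $R_h$, and the ranks $\ISA[p-h]$ in another, $R'_h$. Store an MMPHF on the pairs $(T[p-h\dd p),\ISA[p])$. These pairs are ordered as the ranks $\ISA[p-h]$ are. So, given the name and contents of a block, one hash evaluation and one select in $R'_h$ yield $\ISA[p-h]$. The space is $O((n/h)\log\log n)$ bits, which sums to $O((n/g)\log\log n)$.

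The procedure consumes $Z$ from right to left by a \emph{greedy walk}. Suppose the current rank is $i'$ and $d>0$ characters remain. It crosses a block of the largest length $h\le d$ with $i'\in R_h$. If there is no such $h$, it takes one LF step. When $Z$ precedes $i$, the walk takes fewer than $g$ single steps at each end and uses each length $h<D$ at most twice. It therefore has $O(g+\log D)$ steps. On other inputs, we stop after this many steps and replace out-of-range values by $0$.
\end{proof}

\subsection{Testing a Block That Is Not Stored}

The next lemma is the key step.

\begin{lemma}\label{lem:block}
Given the name $(h,i)$ of a block and a string $Z$ of length $h$, we can test in $\lambda^{O(1)}$ time whether $Z$ equals the block. The test always accepts if it does, and otherwise rejects with probability at least $1/2$.
\end{lemma}
\begin{proof}
Call a position $a\in[0\dd h)$ a \emph{surprise} of $Z$ if
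\[
Z[a]\ne\BWT[\Jump(i,Z[a+1\dd h))].
\]
The true block has no surprises. Since $\Jump$ is a fixed function, every string can be rebuilt from right to left from the positions and characters of its surprises. Hence at most $(1+h\sigma)^e$ strings have at most $e$ surprises.

Let $u=\rho\lceil\log\log n\rceil^2$ and $e=\lfloor h/u\rfloor$. Call a string \emph{near} if it differs from the block and has at most $e$ surprises. The difference between a near string and the block is a nonzero integer of $O(\log n)$ bits, so it has $O(\log n)$ prime divisors. Thus one of the first $O((1+h\sigma)^e\log n)$ primes divides none of these differences. We store that prime and the residue of the block, in an array indexed by the rank of $i$ in $R_h$. Since $\log(h\sigma)=O(\log\sigma\log\log n)$, an entry takes
\[
O(e\log(h\sigma)+\log\log n)=O\!\left(\frac{h\log\sigma}{\rho\log\log n}+\log\log n\right)
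\]
bits. There are at most $n/h$ blocks of length $h$, and $|\mathcal H|=O(\log\log n)$. The total is $O((n/\rho)\log\sigma+(n/g)\log\log n)$ bits.

The test rejects if the residue of $Z$ differs from the stored one, or if one of $u$ independent random positions is a surprise. The true block passes, and a near string fails the first check. Any other string has more than $h/u$ surprises, so it passes with probability at most $(1-1/u)^u<1/2$.
\end{proof}

\subsection{Testing a Long Fragment}

From now on we store $\ISA[p]$ for all multiples $p<n$ of $B$. We also store these ranks in an indexable dictionary, together with their $\SA$ values. Testing a long fragment block by block would cost $\lambda^{O(1)}$ time per word. An expander code brings this down to $O(1)$.

\begin{lemma}\label{lem:long}
Given multiples $p'<p<n$ of $B$ and a string $Z$ of length $p-p'$, we can test whether $Z=T[p'\dd p)$ in time $O(|Z|/D)+\lambda^{O(1)}$. The test always accepts if so, and otherwise rejects with probability at least $1/3$.
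\end{lemma}
\begin{proof}
A \emph{segment} is a fragment of the text between consecutive sampled positions. To test a string against a segment, start from the sampled rank at its right end. Go through its $\rho$ blocks of length $D$ from right to left, applying Lemma~\ref{lem:block} to each before crossing it. The rightmost wrong block, if there is one, is tested under its correct name. So a wrong string is rejected with probability at least $1/2$. Let $q=\lambda^{O(1)}$ be a power of two that bounds the time of this test.

Let $G=1024\rho^2q^2$. We let each index in $[0\dd G)$ choose four of $G/\rho$ \emph{bins}, with repetition allowed. We require that for every nonempty set of at most $q$ indices, some bin is chosen exactly once by that set. Such choices exist. Indeed, if a set of $k$ indices violates the requirement, then at least $2k$ of its $4k$ choices repeat an earlier one. For uniform random choices, the probability that some set violates it is at most
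\[
\sum_{k=1}^{q}G^k\,2^{4k}\,(4q\rho/G)^{2k}=\sum_{k=1}^{q}4^{-k}<1.
\]
We fix and store valid choices, using $\log^{O(1)}n$ bits. Divide the segments into \emph{groups} of $G$ consecutive ones. For each complete group and each bin, store the XOR of the segments that chose the bin, with multiplicity. This takes at most $n\ell/\rho$ bits.

Fewer than $2G$ segments of $T[p'\dd p)$ lie outside the complete groups contained in it, and we test each of them. For every such group, we recompute the XORs from $Z$, compare them with the stored ones, and test $G/q$ random segments. This takes $O(G\rho)$ time for $G\rho D$ characters.

If between $1$ and $q$ segments of a group are wrong, some XOR contains exactly one wrong segment, once, and so differs from the stored value. If more than $q$ are wrong, the random tests all pass with probability at most $(1-q/(2G))^{G/q}<2/3$.
\end{proof}

\subsection{Matching at a Given Rank}

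\begin{lemma}\label{lem:match}
After preprocessing $P$, we can support $\Match(i,Z)$ for any rank $i$ and any substring $Z$ of $P$. The operation either rejects, or accepts and returns a rank. If $Z$ precedes $i$, it always accepts and returns $\LF^{|Z|}[i]$. It has two modes.
\begin{itemize}
\item The \emph{quick} mode, with parameter $k$, takes $k\lambda^{O(1)}$ time. If $Z$ does not precede $i$ but occurs somewhere in $T$, it rejects with probability at least $1-2^{-k}$.
\item The \emph{careful} mode takes $O(|Z|/D)+\lambda^{O(1)}$ time. If $Z$ does not precede $i$, it rejects with probability at least $2/3$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a prime $\pi=n^{O(1)}$ under which distinct substrings of $T$ of equal length have distinct fingerprints. It exists because there are at most $n^3$ such pairs, and each difference has at most $n\ell$ prime divisors. For each multiple $p<n$ of $B$, store the fingerprint of $T[0\dd p)$ and the value $2^{p\ell}\bmod\pi$.

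Follow the greedy walk of Lemma~\ref{lem:jump}, with one change. If the current rank is sampled and $d\ge B$ characters remain, read its text position and take one \emph{long step} of $B\lfloor d/B\rfloor$ characters. Reject if this passes the start of the text; otherwise the new rank is a stored sample. No block crosses a multiple of $B$, so the walk has $O(g+\log D+\rho)$ steps while it follows the text. We reject if it takes more.

Each piece of $Z$ is checked before it is crossed. A single character is compared with the BWT. A block is tested by Lemma~\ref{lem:block}, $k$ times in the quick mode and twice in the careful mode. The long step is checked by fingerprints in the quick mode, and by three runs of Lemma~\ref{lem:long} in the careful mode.

Correct pieces always pass, so the first wrong piece is checked at the correct rank. If $Z$ occurs in $T$, the fingerprint comparison is exact. Both rejection bounds follow.
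\end{proof}

\section{Counting on the FM-Index}\label{sec:fm}

Fix $M$ with $\log^3n\le M\le n$, and let $\kappa=\rho\lceil\log M\rceil$. In this section, all strings are free of $\$$ and have length at most $M$. We show that, with $O(n/\rho)$ further bits, counting reduces to $O(\kappa+\log^2M)$ calls of $\Match$.

\paragraph{Frequent Strings.}
Call a string \emph{frequent} if it has at least $M^2$ occurrences. There are at most $n/M^2$ of each length, so $O(n/M)$ in all. We give each one an identifier and store its range. For each frequent string $ZY$ with $|Z|\le D$ a power of two, a hash table maps the identifier of $Y$ and the string $Z$ to the identifier of $ZY$. This takes $O((n/M)\log n\log\log n)=O(n/\rho)$ bits.

We can now find the longest frequent suffix of $P$ exactly, in $O(m/D+\log D)$ time. Prepend $D$ characters as often as possible, and then try the lengths $D/2,D/4,\dots,1$.

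\paragraph{Roots and Chains.}
A \emph{root} is a string that is not frequent but whose proper suffixes all are. (If $M^2>n$, the empty string is the only root.) No root is a suffix of another. Hence occurrences of different roots end at different positions, and the roots have at most $n$ occurrences in total.

Let $Y_0$ be a root with $\occ(Y_0)\ge\kappa$. Its \emph{tree} consists of the strings that end with $Y_0$ and have at least $\kappa$ occurrences, where the parent of $cY$ is $Y$. Give node $Y$ the weight $\lfloor\occ(Y)/\kappa\rfloor\ge1$. The weights of the children of a node sum to at most its own weight. So a child with the same weight as its parent is an only child. The edges between equal weights therefore divide the tree into paths, which we call \emph{chains}. Two facts hold.
\begin{itemize}
\item Along a chain, $\occ$ decreases by less than $\kappa$, and only the last node can have children outside the chain.
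\item A tree whose top node has weight $w$ has at most $2w-1$ chains. This follows by induction, since below the top chain there is either at most one subtree, of weight less than $w$, or at least two subtrees, of total weight at most $w$.
\end{itemize}
Thus all trees together have at most $2n/\kappa$ chains.

\paragraph{Data Structure.}
Consider a chain with first node $U$ and last node $E$ in the tree of $Y_0$. We store $|U|$, $|E|$, and three ranks from the range of $Y_0$: the first and the last that extend to $U$, and one that extends to $E$. Since $\occ(Y_0)<M^2$, each rank takes $O(\log M)$ bits as an offset from $sp(Y_0)$.

The chains of a tree are kept in an array sorted by the reversal of $E$. The arrays are concatenated in the order given by an MPHF on the pairs $(|Y_0|,sp(Y_0))$, and a bit vector marks where each begins. The space is $O((n/\kappa)\log M)=O(n/\rho)$ bits.

\paragraph{The Query Algorithm.}
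Assume for now that $\Match$ never errs.
\begin{enumerate}
\item If $P$ is frequent, return its stored range. Otherwise a unique suffix $Y_0$ of $P$ is a root. Obtain its range by one backward step from the longest frequent suffix, or use $[0\dd n)$ if $Y_0$ is empty. If $\occ(Y_0)<\kappa$, go to step~5.

\item Find the longest node $P'$ of the tree of $Y_0$ that is a suffix of $P$, and the chain containing it, as follows. Let $Y$ be a suffix of $P$ with $|Y|\ge|Y_0|$, and let $E$ be the last node of a chain. Using the third stored rank, $O(\log M)$ calls of $\Match$ find the longest common suffix of $Y$ and $E$. One BWT access then decides the order of their reversals. So we can binary search the array, which has fewer than $M^2$ entries.

A first search locates the reversal of $P$. Every node is a suffix of some $E$, so $P'$ is the longer of the common suffixes of $P$ with its neighbors in the array. A second search finds the first entry whose $E$ ends with $P'$. This is the chain of $P'$, because its last node is a suffix of every other such $E$.

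\item Let $U$ be the first node of this chain. By Observation~\ref{obs:lf}, calling $\Match$ on the first two stored ranks yields the endpoints of the range of $U$.

\item Fewer than $\kappa$ ranks in the range of $U$ fail to extend to $P'$. Call $\Match$ on the first $\kappa$ and the last $\kappa$ ranks of this range. The smallest and the largest accepted ranks yield the endpoints of the range of $P'$. If $P'=P$, return this range. Otherwise take one backward step. The resulting suffix of $P$ is not a node, so it has fewer than $\kappa$ occurrences.

\item We hold the range of a suffix of $P$, and it has fewer than $\kappa$ ranks. Call $\Match$ on each with the rest of $P$. The returned ranks form the range of $P$.
\end{enumerate}
The number of calls is at most some $N=O(\kappa+\log^2M)$.

\paragraph{Handling Errors.}
We make all these calls in the quick mode, with $k=\lceil\log(3N)\rceil$. Wrong answers could lead to an inconsistent state, such as lengths or endpoints out of order, no accepted rank in step~3 or~4, or too many ranks in step~5. In that case we report that $P$ does not occur. In all cases, $U$ and $P'$ denote the suffixes of $P$ that have the computed lengths.

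Before returning a nonempty range, we repeat at most five accepted calls in the careful mode, with fresh coins. These are the two calls of step~3, the two that gave the endpoints in step~4, and one from step~5, as far as those steps were executed. If any of them rejects, we report that $P$ does not occur.

Suppose $P$ occurs. Then every string passed to $\Match$ occurs in $T$, so with probability at least $2/3$ no quick call errs. In that case the range is correct, and the careful calls accept.

Suppose $P$ does not occur. We claim that in one of the repeated calls, the string does not precede the rank. Otherwise all these calls returned their true values. Step~1 is exact, so both endpoints found in step~3, and all ranks between them, lie in the range of $U$. Likewise, the interval found in step~4 lies in the range of $P'$. The backward step is exact, so the final call returns a rank in the range of $P$, a contradiction. The careful mode rejects the offending call with probability at least $2/3$.

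\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\le M$, the algorithm takes time $O(m/\log_\sigma n)+(\lambda\log M)^{O(1)}$. We build the structure twice. With $M=n$, the second term is at most $\log^an$ for some constant $a\ge2$, because $\lambda\le\log^2n$. We use this copy when $m>\log^{a+1}n$, and then the first term dominates. For shorter patterns we use a copy with $M=\lceil\log^{a+1}n\rceil$, where the second term is $\lambda^{O(1)}$. Patterns longer than $n$ do not occur.
\end{proof}

\section{Counting with Triply Logarithmic Overhead}\label{sec:compact}

This section proves Theorem~\ref{thm:compact}. It is independent of Sections~\ref{sec:blocks} and~\ref{sec:fm} and has its own parameters:
\[
\tau=\lfloor\log n/(8\ell)\rfloor,\qquad g=\max\{1,\lfloor\log\log n/(2\ell)\rfloor\},\qquad M=g\lceil(\log^3n)/g\rceil.
\]
If $\tau=0$, then $\log\sigma=\Omega(\log n)$, and a suffix tree with hashed children proves the theorem. So assume $\tau\ge1$. Then $g\le\tau$ and $\log\log n=O(g\ell)$. We can therefore afford $O(n/g)$ items of $O(g\ell)$ bits, $O(n/\tau)$ words, and the packed text.

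For $m>M$ we use the compact index of~\cite[Corollary~1.4]{Tha26a}. It is exact and takes time $O(m/\log_\sigma n+\log^2n)=O(m/\log_\sigma n)$. From now on $m\le M$.

We regard $T$ as padded on both sides with copies of $\$$. A string \emph{occurs} if it starts at some position in $[0\dd n)$ of the padded text. This changes neither the order of the suffixes nor the occurrences of patterns.

\subsection{Records, Hints, and Short Strings}

A \emph{record} consists of a key and a value. A key is an $O(\log n)$-bit tag together with a string of $\log^{O(1)}n$ bits. The following lemma is a standard form of the Bloomier filter~\cite{CKRT04}.

\begin{lemma}\label{lem:filter}
A set of $N\le n^2$ records with distinct keys and values of $v=O(\log n)$ bits has a randomized representation in $O(N(v+\log\log n))+\log^{O(1)}n$ bits. For a present key, a lookup always returns its value and its own slot number in $[0\dd N)$. A fixed absent key is recognized as absent with probability at least $1-\log^{-c}n$. A lookup takes $O(1)$ time if the string in the key is a substring of a preprocessed string.
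\end{lemma}
\begin{proof}
Draw a random prime $\pi\in[n^6,2n^6]$ and tabulate the required powers of two modulo $\pi$. The \emph{signature} of a key consists of its tag, length, and fingerprint. Two distinct keys have equal signatures with probability at most $n^{-6}\log^{O(1)}n$. Redraw until the present keys have distinct signatures. A fixed absent key then collides with a present one with probability $O(n^{-3})$.

Build an MPHF on the signatures. In each slot, store the value and a hash of the signature of $\lceil c\log\log n\rceil+1$ bits, using a function drawn independently from a universal family. A lookup compares these hashes.
\end{proof}

We will describe an \emph{ideal} algorithm that uses exact dictionaries and is always correct. Whenever one of its lookups fails, it stops and reports that $P$ does not occur. We replace the dictionaries by Lemma~\ref{lem:filter} at the end.

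The next lemma adapts the bucketing idea behind MMPHFs~\cite{BBPV09}.

\begin{lemma}\label{lem:hint}
There are $O(n/\log n)$ records with $O(\log n)$-bit values such that every occurring string $Q$ with $|Q|\le3M$ has a \emph{hint} of $O(\log\log n)$ bits. Given $Q$ and its hint, one successful lookup and $O(1)$ time yield $sp(Q)$.
\end{lemma}
\begin{proof}
Let $b=\lceil\log n\rceil$. Sample the suffixes of ranks $0,b,2b,\dots$, and view all strings in binary. The \emph{handles} are the empty string, and the strings $E0$ and $E1$ whenever both are prefixes of samples. There are $O(n/b)$ handles. For each of length at most $3M\ell$, record the interval $[k_1\dd k_2)$ of samples that start with it.

Consider the longest handle that is a prefix of $Q$. The number $k=\lceil sp(Q)/b\rceil$ of samples smaller than $Q$ satisfies $k_1\le k\le k_2$. Suppose both inequalities were strict. Then two samples starting with this handle would satisfy $V<Q\le V'$. Their longest common prefix $E$ would be a proper prefix of $Q$, so $Q$ would start with the longer handle $E0$ or $E1$. Hence $k\in\{k_1,k_2\}$. The hint consists of the length of the handle, one bit selecting $k$, and the number $kb-sp(Q)<b$.
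\end{proof}

Finally, we use the usual small-alphabet technique (see~\cite{FMMN07}). For a sequence of strings and a string $Z$, \emph{prefix rank} counts the entries before a given index that start with $Z$. \emph{Prefix select} finds the $j$th entry that starts with $Z$.

\begin{lemma}\label{lem:short}
A sequence of $N=O(n)$ strings of $f\le\frac12\log\log n$ bits can be stored in $O(Nf)+o(n)$ bits with $O(1)$-time access, prefix rank, and prefix select.
\end{lemma}
\begin{proof}
Store the sequence in packed form and cut it into pieces of $\lceil\sqrt{\log n}\rceil$ entries. For each of the at most $2\sqrt{\log n}$ possible prefixes, write its counts in the pieces in unary. These bit vectors have total length $O(Nf+\log n)$. Rank and select on them reduce a query to a single piece, which has $o(\log n)$ bits and is handled by table lookup.
\end{proof}

\subsection{Anchors and Owners}

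Kempa and Kociumaka~\cite{KK19} show that there is a \emph{synchronizing set} $S\subseteq[0\dd n-2\tau]$ of size $O(n/\tau)$ with two properties.
\begin{itemize}
\item Whether $i\in S$ depends only on $T[i\dd i+2\tau)$.
\item If $0\le i\le n-3\tau+1$ and $S\cap[i\dd i+\tau)=\emptyset$, then $T[i\dd i+3\tau-1)$ has a period of at most $\tau/3$.
\end{itemize}
We call the positions $s\in S$ \emph{anchors} and the strings $T[s\dd s+2\tau)$ \emph{contexts}. A context contains at most one $\$$, so it occurs only at anchors, even in the padded text. With a table over all strings of length at most $3\tau$, which takes $o(n)$ bits, we find the first context in $P$ in $O(1+m/\tau)$ time.

\paragraph{Free Strings and Stems.}
A string is \emph{free} if it contains no context. In a free substring of $T$, every window of length $3\tau-1$ has a period of at most $\tau/3$. Suppose two such windows have periods $p$ and $q$ and share their first $k=3\tau-2$ characters $Z$. Their last characters are $Z[k-p]$ and $Z[k-q]$, and both equal $Z[k-p-q]$. So a free substring is determined by its length and its first $3\tau$ characters. There are at most $(M+1)n^{3/8}$ of length at most $M$.

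The \emph{stem} of a non-free string is its shortest non-free prefix. A stem is a free string plus one character, so at most $(M+1)n^{1/2}$ stems of length at most $M$ occur. We record the suffix ranges of all these free strings and stems, using $o(n)$ bits. This settles free patterns.

\paragraph{Aligned Strings.}
A non-free string $Q$ has \emph{shape} $(x,y)$ if it has $x$ characters before its first context and $y$ after it. For $x'\le x$ and $y'\le y$, let $Q\sh{x',y'}$ be the substring that keeps this context, the $x'$ characters before it, and the $y'$ after it. This substring has shape $(x',y')$. We call $Q$ \emph{aligned} if $x$ and $y$ are multiples of $g$ and at most $M$.

For an anchor $s$, let $s^-$ be the previous anchor, or $-1$ if there is none. The \emph{columns} of $s$ are the multiples $x$ of $g$ with $0\le x\le\min\{M,s-s^--1\}$. The \emph{rows} are the multiples $y$ of $g$ in $[0\dd M]$. Write
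\[
T_s\sh{x,y}=T[s-x\dd s+2\tau+y).
\]
The occurrences of an aligned string $Q$ of shape $(x,y)$ correspond exactly to the anchors $s$ that have column $x$ and satisfy $T_s\sh{x,y}=Q$. The \emph{owner} of $Q$ is the one among them with the smallest $\ISA[s-x]$. We then also say that $s$ owns $(x,y)$. Note that $sp(Q)=\ISA[s-x]$.

\paragraph{Staircases.}
Let $F(i)$ be the least $j>i$ such that the suffix at $i$ is the smallest one starting with $T[i\dd j)$. We have $F(i)\le n$. Moreover, $F$ is nondecreasing~\cite{KLAAP01}. Indeed, if a smaller suffix starts with $T[i\dd j)$, removing its first character gives a suffix that starts with $T[i+1\dd j)$ and is smaller than the suffix at $i+1$.

For a column $x$ of $s$, let $Y_s(x)$ be the least nonnegative multiple $y$ of $g$ with $s+2\tau+y\ge F(s-x)$. Then $s$ owns $(x,y)$ if and only if $y\ge Y_s(x)$, and $Y_s$ is nonincreasing. Let $X_s(y)$ be the least $x$ such that $s$ owns $(x,y)$, if there is one. A row $y$ is \emph{low} for $s$ if $X_s(y)$ exists and $y<Y_s(0)$.

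Let $\Lambda_s=(s-s^-)+F(s)-F(s^-+1)+g$. Over the columns of $s$, the function $Y_s$ falls by at most $\Lambda_s$. So $s$ has at most $\Lambda_s/g$ columns and at most $\Lambda_s/g$ low rows. By the monotonicity of $F$,
\begin{equation}\label{eq:sum}
\sum_{s\in S}\Lambda_s\le2n+g|S|=O(n).
\end{equation}

\subsection{Searching for an Aligned String}

\paragraph{Scales.}
Let $e_0=0$, $e_{j+1}=e_j+1+\lfloor e_j/10\rfloor$, and $h_j=g2^{e_j}$. Since $e_1=1$ and $e_{j+1}\ge1.1e_j$, the least $j$ with $h_j>z$ is $O(\log\log z)$. Let $J$ be the least index with $h_J>M$. For $1\le j\le J$, the ratio $r_j=h_j/h_{j-1}$ satisfies $r_j^2\le4\cdot2^{e_{j-1}/5}$. Since $2^{e_{j-1}}\le M$ and $e_j\ge j$, we get
\begin{equation}\label{eq:scales}
r_j^2=O(\log^{0.6}n)\qquad\text{and}\qquad\sum_{j=1}^{J}r_j^2/h_j=O(1/g).
\end{equation}

Let $[z]_j$ denote $z$ rounded down to a multiple of $h_j$. For a multiple $z$ of $g$ with $0<z\le M$, its \emph{parent} $\bar z$ is $[z]_j$ for the least $j$ with $[z]_j\ne z$. Among the distinct values of $[z]_j,[z]_{j-1},\dots,[z]_0=z$, each is the parent of the next.

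For an aligned string $Q$ of shape $(x,y)$, let $Q_j=Q\sh{[x]_j,[y]_j}$. An occurring aligned string $R$ with $R=R_j$ is a \emph{$j$-string}. It is \emph{$j$-active} if some occurring aligned string $Q$ with $Q_j=R$ has a different owner than $R$. No string is $0$-active.

\paragraph{Data Structure.}
We keep six dictionaries.
\begin{description}
\item[Descent.] The keys are the pairs $(j,R)$, with $j\le J$ and $R$ a $j$-string, such that $R$ is a context, or $j<J$ and $R_{j+1}$ is $(j+1)$-active. Let $R$ have shape $(x,y)$ and owner $s$. The value says whether $R$ is $j$-active, and gives $X_s(y)$, $Y_s(x)$, and $\min\{Y_s(0),M+g\}$.
\item[Left.] For each anchor $s$ and column $x>0$ with $Y_s(\bar x)\le M$, the key $T_s\sh{x,Y_s(\bar x)}$ has value $Y_s(x)$.
\item[Right.] For each anchor $s$ and row $y>0$ such that $y$ and $\bar y$ are low, the key $T_s\sh{X_s(\bar y),y}$ has value $X_s(y)$.
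\item[Next.] For each anchor $s$ and low row $y$, the key $T_s\sh{X_s(y),y}$ has as its value the $g$ characters starting at position $s+2\tau+y$.
\item[Position.] For each anchor $s$ with $Y_s(0)\le M$, the key $T_s\sh{0,Y_s(0)}$ has value $s$.
\item[Hint.] For each anchor $s$ and column $x$ with $Y_s(x)\le M$, the key $T_s\sh{x,Y_s(x)}$ has as its value its hint from Lemma~\ref{lem:hint}.
\end{description}
A key of Next, Position, or Hint is owned by the anchor that generates it. The same holds for a key of Left after shortening $x$ to $\bar x$, and for a key of Right after shortening $y$ to $\bar y$. So each of these keys determines its anchor, and no key gets two values.

\begin{lemma}\label{lem:space}
Represented by Lemma~\ref{lem:filter}, the six dictionaries take $O(n\log\sigma)$ bits.
\end{lemma}
\begin{proof}
By~\eqref{eq:sum}, Left, Right, Next, and Hint have $O(n/g)$ records of $O(g\ell)$ bits. Position has at most $|S|$ records of $O(\log n)$ bits. It remains to count the keys of Descent.

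Fix $j\in[1\dd J]$ and divide the shapes into \emph{cells} $[uh_j\dd(u+1)h_j)\times[vh_j\dd(v+1)h_j)$. An anchor \emph{crosses} a cell if it owns a shape in the cell but does not own the corner $(uh_j,vh_j)$. Fix $s$ and $u$, and let $x_0$ and $x_1$ be the first and last columns of $s$ in this strip of cells. A crossed cell satisfies $vh_j<Y_s(x_0)$ and $(v+1)h_j>Y_s(x_1)$. So the strip has at most $(Y_s(x_0)-Y_s(x_1))/h_j+2$ crossed cells. At most $1+\Lambda_s/h_j$ strips contain columns of $s$. Hence $s$ crosses $O(1+\Lambda_s/h_j)$ cells.

Now consider a key $(j-1,R)$ with $R_j$ being $j$-active. If $R$ and $R_j$ have different owners, let $s$ be the owner of $R$. Otherwise, let $s$ be the owner of a string witnessing that $R_j$ is active. In both cases, $s$ crosses the cell containing the shape of $R$, and $s$ and this cell determine $R_j$. The owner of $R$ is either $s$ or the owner of $R_j$, and its shape is one of $r_j^2$ possibilities. An owner and a shape determine a string. So each crossing accounts for at most $2r_j^2$ keys.

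The contexts contribute at most $(J+1)|S|$ further keys. By~\eqref{eq:sum} and~\eqref{eq:scales}, the number of keys is
\[
O\Big(\sum_{j=1}^{J}r_j^2\,(|S|+n/h_j)\Big)=O\big(|S|\,J\log^{0.6}n+n/g\big).
\]
Each takes $O(\log\log n)$ bits, for a total of $O(|S|\log n+n\ell)=O(n\log\sigma)$.
\end{proof}

\begin{lemma}\label{lem:aligned}
With exact dictionaries, we can decide whether an aligned string $Q$ occurs using $O(\log\log|Q|)$ lookups and $O(|Q|/\log_\sigma n+\log\log|Q|)$ further time. If $Q$ occurs, all lookups succeed, and we obtain $sp(Q)$ and the $g$ characters that follow $Q$ in the suffix of that rank.
\end{lemma}
\begin{proof}
Let $Q$ have shape $(x,y)$. We reject as soon as a lookup fails.

\emph{Fixing the owner.} Start with the least $j$ such that $h_j>\max\{x,y\}$, so that $Q_j$ is a context. Look up $(j,Q_j)$ in Descent. While $Q_j$ is $j$-active, decrease $j$ and repeat. Each lookup succeeds exactly when its string occurs. We end with a string $Q_j$ that occurs and is not $j$-active. Let $s$ be its owner, whose position the algorithm does not know. If $Q$ occurs, its owner is $s$. So it remains to check $Q$ against the text around $s$.

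\emph{Checking the left side.} Let $x'$ run through the distinct values of $[x]_j,\dots,[x]_0$. We maintain that $x'$ is a column of $s$, that we know $Y_s(x')\le y$, and that
\[
Q\sh{x',Y_s(x')}=T_s\sh{x',Y_s(x')}.
\]
The Descent record establishes this for $x'=[x]_j$. To pass to the next value $x''$, look up $Q\sh{x'',Y_s(x')}$ in Left. If $Q$ occurs, then $s$ generates this key. Conversely, any anchor that generates it owns $Q\sh{x',Y_s(x')}$, and therefore equals $s$. So a successful lookup returns $Y_s(x'')$ and restores the invariant. At the end, $x$ is a column of $s$, and the first $x$ characters of $Q$ equal $T[s-x\dd s)$.

\emph{Checking the right side.} Suppose first that $y<Y_s(0)$. Since $s$ owns $([x]_j,[y]_j)$, all rows from $[y]_j$ to $y$ are low. We go through the distinct values $y'$ of $[y]_j,\dots,[y]_0$, maintaining $X_s(y')\le x$ and $Q\sh{X_s(y'),y'}=T_s\sh{X_s(y'),y'}$. To pass to the next value $y''$, look up $Q\sh{X_s(y'),y''}$ in Right. By the same argument, all lookups succeed exactly when $Q=T_s\sh{x,y}$. A lookup of $Q\sh{X_s(y),y}$ in Next then gives the following $g$ characters.

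Suppose instead that $y\ge Y_s(0)$. Look up $Q\sh{0,Y_s(0)}$ in Position to get an anchor $s'$, and compare $Q$ with the packed text at position $s'-x$. Reject if $s'<x$ or if they differ. If they agree, then $Q$ occurs. Conversely, if $Q$ occurs, then $s'=s$ and they agree. We read the following $g$ characters from the text.

\emph{Finding the rank.} Now $s$ owns both $Q$ and $Q\sh{x,Y_s(x)}$, so both ranges start at $\ISA[s-x]$. We look up the latter string in Hint and apply Lemma~\ref{lem:hint}.
\end{proof}

Nothing above uses that $\$$ is the smallest character. We build a second copy, with the same anchors, after complementing all bits of the padded text. This reverses the order of the suffixes. Run on the complement of $Q$, the second copy yields $n-ep(Q)$ and the $g$ characters that follow $Q$ in the last suffix of its range. So we obtain the full range of any aligned string.

\subsection{Final Data Structure}

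Write a non-free pattern as $P=AQA'$, where $Q$ is aligned, has the same first context as $P$, and $|A|,|A'|<g$. If $g=1$, then $P=Q$ and we are done. Otherwise $g\ell\le\frac12\log\log n$, so Lemma~\ref{lem:short} applies to strings of $g$ characters. We first compute the range of $Q$, and then add the two ends.

\paragraph{Appending $A'$.}
Assume that $A'$ is nonempty. If the same $g$ characters follow $Q$ in the first and the last suffix of its range, then they follow every occurrence. In this case $QA'$ has the range of $Q$ if $A'$ is a prefix of these characters, and otherwise it does not occur.

In the other case, call $Q$ \emph{branching}. For each branching string, we store the sorted list of the distinct $g$-character strings that follow it. To bound the total length, fix an aligned stem. Its occurring extensions by multiples of $g$ characters, up to $M+g$, form a tree with at most one leaf per occurrence of the stem. The degrees of the branching nodes of a tree sum to at most twice its number of leaves. Occurrences of aligned stems correspond to pairs of an anchor and a column. So the lists have $O(n/g)$ entries in all.

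We make the branching strings the keys of one more dictionary and concatenate their lists in slot order. We store the result by Lemma~\ref{lem:short}, with a bit vector marking the list boundaries. Prefix rank and select give the first and last entries $E$ and $E'$ in the list of $Q$ that start with $A'$. If there are none, $P$ does not occur. Otherwise $sp(QA')=sp(QE)$ and $ep(QA')=ep(QE')$. Both $QE$ and $QE'$ are aligned, because $m\le M$ and $g\mid M$, so Lemma~\ref{lem:aligned} gives these values.

\paragraph{Prepending $A$.}
For each occurring aligned stem $X$ of length at most $M$, go through its range in order and list the reversal of the $g$ characters before each suffix. These lists also have $O(n/g)$ entries. We concatenate them, apply Lemma~\ref{lem:short}, and store the start of each list in the record of its stem.

Let $X$ be the stem of $Q$, so that $AX$ is the stem of $P$. Look up both. Let $r(k)$ be the number of ranks in $[sp(X)\dd k)$ that $A$ precedes. After reversing $A$ by table lookup, we compute $r(k)$ with two prefix rank queries. By Observation~\ref{obs:lf}, the range of $P$ is
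\[
\big[\,sp(AX)+r(sp(QA'))\;\dd\;sp(AX)+r(ep(QA'))\,\big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The ideal algorithm just described is always correct, and all its lookups succeed when $P$ occurs. Represent every dictionary by Lemma~\ref{lem:filter}. By Lemma~\ref{lem:space} and the bounds above, the space is $O(n\log\sigma)$ bits.

If $P$ occurs, the execution is unchanged, so the answer is correct for every outcome of the construction. If $P$ does not occur, the ideal execution looks up at most one absent key, since it stops there. This key depends only on $T$ and $P$. The real execution differs only if it fails to recognize the key as absent, which has probability at most $\log^{-c}n$. To keep the time bound in that event, we stop on any invalid value or when the bound expires.

Every string that is looked up is a substring of $P$, $QE$, $QE'$, or one of their complements. We preprocess these $O(1)$ strings, each of length at most $m+g$. The time is therefore $O(m/\log_\sigma n+\log\log(m+g))$. If $m\le\log_\sigma^2n$, the second term is $O(\log\log\log_\sigma n)$. Otherwise it is $O(\sqrt m)=O(m/\log_\sigma n)$.
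\end{proof}

\section{Concluding Remark}\label{sec:end}

With bounded error, counting does not need the $\log^\epsilon n$ overhead of the CSA, even in entropy-compressed space. Our methods rely on the query to supply the characters being skipped. They therefore do not speed up $\SA$ queries, and the optimality of the CSA trade-off for $\SA$ in compact space remains open. They also do not give error-free counting for arbitrary patterns. We leave open whether an $O(n\log\sigma)$-bit index can count \emph{without error} with overhead $\log^{o(1)}n$.

\end{document}
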